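\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A short construction of Tsuji's numerically trivial fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduction map of a line bundle with a positive singular hermitian metric
is constructed from the curvature current by means of one fibre product. Its
fibres are shown to be numerically trivial, and its uniqueness is proven.
In one respect the result falls short of Eckl's statement: the points lying
on a numerically trivial curve which is not contracted are shown to form a
Lebesgue null set in general, and a pluripolar set only under extra
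hypotheses on the metric. In the parameter space of each covering family of
non-contracted curves the exceptions are always pluripolar. Eckl's passage
from parameters to points uses a lemma to which a counterexample is given.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold and $L$ a line bundle on $X$ with a
positive singular hermitian metric $h$. Tsuji \cite{Tsu00} proposed to fibre
$X$ by the largest subvarieties on which $(L,h)$ has no positivity. An
algebraic analogue for nef line bundles was established in \cite{BCE02}, and
Eckl \cite{Eck04a} gave a corrected formulation for singular metrics. It uses
the following notions.

\begin{Def}
For an irreducible curve $C\subset X$ with $h_{|C}\not\equiv\infty$ and
normalization $\pi:\tilde C\to C$, put
\[ (L,h).C=\limsup_{m\to\infty}\frac1m\,
   h^0\bigl(\tilde C,\pi^*L^{m}\otimes\mathcal I(\pi^*h^m)\bigr). \]
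A subvariety is numerically trivial if $(L,h).C=0$ for all such curves in it.
\end{Def}

The Reduction Map Theorem \cite[Thm.~1.7]{Eck04a} asserts that there is a
dominant rational map $f:X\dashrightarrow Y$ with connected fibres, unique up
to birational equivalence of $Y$, with two properties:
\begin{itemize}
\item[(i)] The fibres over the complement of a pluripolar subset of $Y$ are
numerically trivial.
\item[(ii)] There is a pluripolar set $N\subset X$ such that $(L,h).C>0$
whenever $C$ passes through a point outside $N$ and $\dim f(C)>0$.
\end{itemize}
Fibres are taken on the graph of $f$. This note proves the following.

\begin{thm}\label{main}
There is a dominant rational map $f:X\dashrightarrow Y$ with connected fibres
and irreducible general fibre which satisfies {\rm(i)} and the following two
statements.
\begin{itemize}
\item[(ii$_a$)] Let $(C_b)_{b\in B}$ be an algebraic family of curves covering
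$X$ whose general member is not contracted by $f$. Then $(L,h).C_b>0$ for all
$b$ outside a pluripolar subset of $B$.
\item[(ii$_b$)] Property {\rm(ii)} holds with a set $N$ of Lebesgue measure $0$.
\end{itemize}
Among maps with irreducible general fibre, $f$ is determined up to birational
equivalence of $Y$ by {\rm(i)} together with any one of {\rm(ii)},
{\rm(ii$_a$)}, {\rm(ii$_b$)}.

Property {\rm(ii)} itself holds if $h$ has analytic singularities, and more
generally for the metrics in Proposition~\ref{cases}.
\end{thm}

For uniqueness, ``connected'' has to be understood as above. Indeed, on
$\mathbb P^2$ the graphs of $x/y$ and of $(x/y)^2$ both have connected fibres.

\emph{Theorem~\ref{main} is weaker than Eckl's statement in one point: for
arbitrary $h$, the set $N$ is not shown to be pluripolar.} The argument in
\cite{Eck04a} does not show this either. It passes from families of curves to
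points of $X$ by \cite[Lemma~3.2]{Eck04a}, and that lemma is false, see
subsection~\ref{counter}. We know neither a proof of (ii) in general nor a
counterexample. By uniqueness, $f$ is the only map which could satisfy (i) and
(ii).

The proof has four steps.
\begin{itemize}
\item[(a)] The number $(L,h).C$ is the mass of the non-atomic part of the
curvature on $\tilde C$.
\item[(b)] A current without divisorial part has no atoms on the members of a
family of curves, outside a pluripolar set of parameters. This comes from an
explicit energy integral.
\item[(c)] Among the families along which the non-divisorial part of the
curvature vanishes, one of maximal rank contains the tangent directions of all
others. Its rational first integrals define $f$.
\item[(d)] On all curves through almost every point, the atoms are computed by
Bergman kernels of $X$.
\end{itemize}
Steps (a)--(c) occupy Sections 2 and 3 and give $f$, (i), (ii$_a$) and
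uniqueness. They dispense with the volume estimates, Nadel vanishing,
Ohsawa--Takegoshi extension, $(L,h)$-general curves and Chow varieties used in
\cite{Eck04a}. Step (d), in Section 4, has no counterpart there. It is the
substitute for the false lemma, and it needs further tools.

The closest earlier work for (c) is \cite{Eck04b}. There numerical triviality
is expressed by descent of the residual current, and the fibration of
\cite{Eck04a} is identified as the largest one inside a foliation. Cao and
P\u aun \cite[\S\S1.4, 2.1]{CP26} present a quotient along null directions of a
current for a given covering family, using Lie brackets, chains and the Chow
variety. Maximality arguments for such quotients go back to Campana
\cite{Cam81}. Step (a) is \cite[Prop.~1.2]{Eck04a}, reproved here. Statement
(b) is contained in \cite[Thm.~2.1]{Eck04a} and in Xia's analytic Bertini
theorems \cite{Xia22,Xia26}, which rest on positivity of direct images. The
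proof below is instead modelled on the plurisubharmonic variation of
transfinite diameters \cite{Yam73} and of Deligne pairings. The volume estimate
in (d) adapts the method of Katz and Rogers \cite{KR18}.

\subsubsection*{Notation}
Varieties and curves are irreducible, $n=\dim X$, and
$dd^c=\frac i\pi\partial\bar\partial$. Pluripolar means locally pluripolar.
Such sets are Lebesgue null and are stable under countable unions. Locally
$\|\xi\|_h=|\xi|e^{-\phi}$ with $\phi$ plurisubharmonic (psh). Put
$T=dd^c\phi$ and $P=\{\phi=-\infty\}$, and let $\nu$ denote Lelong numbers.
Closed positive $(1,1)$-currents are pulled back through their local
potentials. The pull-back is \emph{defined} if these do not become identically
$-\infty$. Three standard facts are used.
\begin{itemize}
\item[(F1)] (Siu, \cite[(2.18)]{Dem00}) A closed positive $(1,1)$-current on a
projective manifold equals $\sum a_i[D_i]+R$, where $a_i$ is its generic Lelong
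number along the prime divisor $D_i$. The \emph{residual part} $R$ is closed
and positive and has no mass on proper analytic subsets. For $c>0$ the set
$\{\nu(R,\cdot)\ge c\}$ is analytic of codimension $\ge2$.
\item[(F2)] (Skoda, \cite[(5.6)]{Dem00}) If $\psi$ is psh and $\nu(\psi,x)<1$,
then $e^{-2\psi}$ is integrable near $x$.
\item[(F3)] (Demailly, see \cite{BK07}) On a compact K\"ahler manifold
$(M,\eta)$, every $\eta$-psh function is a decreasing limit of smooth
$\eta$-psh functions.
\end{itemize}

A \emph{family of curves} consists of a smooth projective morphism $q:Z\to B$
of smooth quasi-projective varieties, whose fibres $Z_b$ are connected curves,
and a morphism $p:Z\to X$ mapping each $Z_b$ birationally onto a curve $C_b$.
It is \emph{covering} if $p$ is dominant. Every algebraic family of curves in
$X$ takes this form after desingularization and restriction to a dense Zariski
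open set of parameters. We extend $p$ to a smooth projective compactification
$\bar Z$ and write $R_Z$ for the residual part of $p^*T$ on $\bar Z$, whenever
$p^*T$ is defined.

\section{Intersection numbers}

\subsection{The non-atomic mass}

\begin{lem}\label{mass}
$(L,h).C$ is the mass of the non-atomic part of the measure $\pi^*T$.
\end{lem}

\begin{proof}
Let $\nu_x$ be the mass of $\pi^*T$ at $x\in\tilde C$. In a coordinate $z$
centred at $x$, the weight is $\nu_x\log|z|+\psi$, with $\psi$ subharmonic and
$\nu(\psi,x)=0$. Near $x$, $\psi$ is bounded above, and every power of
$e^{-\psi}$ is integrable by (F2). H\"older's inequality gives
$\mathcal I(\pi^*h^m)_x=(z^{\lfloor m\nu_x\rfloor})$. So
$\pi^*L^m\otimes\mathcal I(\pi^*h^m)$ has degree
$mL.C-\sum_x\lfloor m\nu_x\rfloor\ge0$. By Riemann--Roch, $h^0$ differs from
this degree by a bounded amount. Dominated convergence now yields
$(L,h).C=L.C-\sum_x\nu_x$.
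\end{proof}

\begin{lem}\label{pull}
Let $g:M'\to M$ be a morphism of projective manifolds and let
$\Theta=\sum a_i[D_i]+R$ be a current on $M$, decomposed as in {\rm(F1)}. If
$g^*\Theta$ is defined, then $g^*\Theta=\sum a_i\,g^*[D_i]+g^*R$.
\end{lem}

\begin{proof}
Potentials are locally bounded above. Hence the pull-backs of $R$, of the
$[D_i]$ and of the tails $\sum_{i>j}a_i[D_i]$ are defined and positive. The
left side minus the right side is therefore a closed positive current. Its
cohomology class is $0$, so it vanishes.
\end{proof}

Apply Lemma~\ref{pull} to the inclusion $Z_b\subset\bar Z$ in a family of
curves. For $C_b\not\subset P$ one obtains
\begin{equation}\label{noatoms}
R_Z|_{Z_b}\text{ has no atoms}\quad\Longrightarrow\quad (L,h).C_b=R_Z.Z_b .
\end{equation}
The number $R_Z.Z_b\geq 0$ is cohomological, hence independent of $b$.

\subsection{Slices of positive currents}

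\begin{prop}\label{slices}
In a covering family of curves, $R_Z|_{Z_b}$ is defined and has no atoms for
all $b$ outside a pluripolar subset of $B$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{There is one such parameter $b_0$.}
By (F1), the set $\{\nu(R_Z,\cdot)>0\}$ is a countable union of subvarieties of
dimension $<\dim B$, so almost every fibre misses it. Let $\rho$ denote local
potentials of $R_Z$, and let $m\in\mathbb N$. By (F2), almost every fibre lies
in the open set where $e^{-m\rho}$ is locally integrable. By Fubini, on almost
every fibre all the functions $e^{-m\rho}$ are locally integrable. This
excludes atoms.

\textbf{Step 2.} \emph{An energy integral.}
Add a large K\"ahler form to $R_Z$ and rescale. This gives a positive current
$\Theta=\eta+dd^cv$ on $\bar Z$, with $\eta$ K\"ahler and $\eta.Z_b=1$. The
probability measures $\mu_b=\Theta|_{Z_b}$ have atoms exactly where
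$R_Z|_{Z_b}$ does. Indices $1,2$ will denote pull-backs to
$\bar Z\times\bar Z$. For a continuous symmetric $(\eta_1+\eta_2)$-psh function
$\psi$ on $\bar Z\times\bar Z$, put
\[ F_\psi(b)=\iint\psi\,d\mu_b\,d\mu_b+2\int_{Z_b}v\,\eta , \]
with $F_\psi(b)=-\infty$ if $\mu_b$ is not defined.

\emph{Claim.} $F_\psi$ is $2q_*(\eta^2)$-psh on $B$.

Suppose first that $v$ is smooth. Let $Q:Z\times_BZ\to B$ be the projection.
Since $q_*\Theta=1$, integration along the fibres gives
\[ dd^cQ_*(\psi\,\Theta_1\wedge\Theta_2)\ \ge\
   -Q_*\bigl((\eta_1+\eta_2)\wedge\Theta_1\wedge\Theta_2\bigr)
   =-2q_*(\eta\wedge\Theta). \]
Adding $dd^c\,2q_*(v\eta)=2q_*(\eta\wedge\Theta)-2q_*(\eta^2)$ proves the claim
in this case.

Next, $F_\psi$ increases with $v$. If $v'\ge v$ is smooth and $\eta$-psh, with
measures $\mu_b'$, the value at $b$ changes by
\[ \int_{Z_b}(v'-v)(2\eta+dd^c\Psi)\ge0,\qquad
   \Psi(z)=\int\psi(z,w)\,d(\mu_b+\mu_b')(w). \]
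For general $v$, take smooth $v_j\downarrow v$ by (F3). The corresponding
measures converge weakly to $\mu_b$ whenever it is defined. Otherwise the
double integral stays bounded and the second term tends to $-\infty$. So the
corresponding functions decrease to $F_\psi$. As $F_\psi(b_0)$ is finite, the
claim follows.

\textbf{Step 3.} \emph{Choice of $\psi$.}
Embed $\bar Z$ in projective space and put
$\ell(z,w)=\varepsilon\log\frac{|z\wedge w|}{|z||w|}\le0$. For small
$\varepsilon>0$ this is $(\eta_1+\eta_2)$-psh, and it equals $-\infty$ exactly
on the diagonal. The diagonal is a null set for $\mu_{b_0}\otimes\mu_{b_0}$. By
dominated convergence there are numbers $M_j\ge2^j$ with
\[ \iint\max(\ell/M_j,-1)\,d\mu_{b_0}\,d\mu_{b_0}\ge-2^{-j}. \]
Step 2 applies to $\psi_k=\sum_{j=1}^k\max(\ell/M_j,-1)$. The functions
$F_{\psi_k}$ decrease and stay bounded at $b_0$, so their limit $F$ is
quasi-psh. Moreover $\psi_k\le0$, and $\psi_k=-k$ on the diagonal. Hence
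$F(b)=-\infty$ if $\mu_b$ has an atom or is not defined.
\end{proof}

\subsection{A counterexample concerning parameter spaces}\label{counter}

Suppose that a collection of subvarieties has a non-pluripolar union. According
to \cite[Lemma~3.2]{Eck04a}, there should be an algebraic covering family in
which a non-pluripolar set of parameters gives members of the collection.

Consider the lines $w=tz+e^t$, $t\in\C$, in $\mathbb P^2$. Their union has
interior points. In the dual plane they form a transcendental curve $E$. A
covering algebraic family of lines gives a non-constant rational map from its
base $B$ to the dual plane, and the image cannot lie in $E$. The preimage of
$E$ is thus a proper analytic subset of a Zariski open subset of $B$, hence
pluripolar. So the lemma fails, and (ii) is not a formal consequence of
(ii$_a$).

\section{The Reduction Map Theorem}

In this section $T=\sum a_i[D_i]+R$ is the decomposition (F1) on $X$.

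\subsection{The Key Lemma}

A \emph{null family} is a pair of smooth morphisms $p:Z\to X$, $q:Z\to B$ of
smooth quasi-projective varieties such that
\[ p^*R=q^*S \]
for some closed positive $(1,1)$-current $S$ on $B$. The morphisms need not be
proper or surjective, and their fibres need not be connected. For $z\in Z$ put
\[ \D_z=dp(\ker d_zq)\subset T_{p(z)}X . \]
The pair $p=q=\mathrm{id}_X$ is a null family. Let $d$ be the maximum of
$\dim\D_z$ over all null families and all their points. Fix a null family
$p_0:Z_0\to X$, $q_0:Z_0\to B_0$, with current $S_0$, in which $d$ is attained.
After shrinking $Z_0$, it is attained at every point.

\begin{keylem}\label{key}
Let $(p,q)$ be any null family. If $z\in Z$ and $z_0\in Z_0$ have the same
image in $X$, then $\D_z\subset\D_{z_0}$.
\end{keylem}

\begin{proof}
Let $W$ be the component of $Z\times_XZ_0\times_{B_0}Z_0$ through
$w=(z,z_0,z_0)$. It is smooth, and so are its three projections $r_1,r_2,r_3$.
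Since $q_0r_3=q_0r_2$ and $p_0r_2=pr_1$,
\[ (p_0r_3)^*R=(q_0r_3)^*S_0=(q_0r_2)^*S_0=(p_0r_2)^*R=(pr_1)^*R=(qr_1)^*S. \]
So $(p_0r_3,qr_1)$ is a null family.

The kernel of $d_w(qr_1)$ contains $(0,0,\xi_0)$ for every
$\xi_0\in\ker dq_0$. For every $\xi\in\ker dq$ it also contains
$(\xi,\xi',\xi')$, where $\xi'$ is any vector with $dp_0(\xi')=dp(\xi)$. Hence
$\D_w\supset\D_{z_0}+\D_z$. But $\dim\D_w\le d=\dim\D_{z_0}$.
\end{proof}

\subsection{Construction of the map}

Apply the Key Lemma to $(p_0,q_0)$ itself. It shows that $\D_{z_0}$ depends
only on $p_0(z_0)$. These spaces thus form a holomorphic subbundle $\D$ of rank
$d$ of the tangent bundle of the Zariski open set $U=p_0(Z_0)$. Let
\[ K=\{g\in\C(X): dg\text{ vanishes on }\D\}. \]
Differentiating minimal polynomials shows that the field $K$ is algebraically
closed in $\C(X)$. Its transcendence degree is at most $n-d$.

\emph{Claim.} The transcendence degree of $K$ equals $n-d$.

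\begin{proof}
Pick $z_0\in Z_0$, with images $x\in X$ and $b\in B_0$. Then $dp_0$ induces a
surjection $T_bB_0\to T_xX/\D_x$. Choose a smooth locally closed subvariety
$B_1\ni b$ of dimension $n-d$ whose tangent space at $b$ maps isomorphically.
Then $p_0$ is a submersion on an irreducible Zariski neighbourhood $Z_1$ of
$z_0$ in $q_0^{-1}(B_1)$. In $TZ_1$ one has $\ker dq_0\subset dp_0^{-1}(\D)$,
and both have codimension $n-d$. So they are equal.

Let $g\in\C(B_1)$. The function $g\circ q_0$ on $Z_1$ is then locally constant
on the fibres of $p_0$, hence algebraic over $\C(X)$. Near a general point of
$X$, the roots of its minimal polynomial are the functions $g\circ q_0\circ s$,
for local holomorphic sections $s$ of $Z_1\to X$. Their differentials vanish on
$\D$, so the coefficients of the polynomial lie in $K$. Therefore $\C(B_1)$ is
algebraic over $K$ inside $\C(Z_1)$.
\end{proof}

Let $Y$ be a smooth projective model of $K$ and $f:X\dashrightarrow Y$ the
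induced map. As $K$ is algebraically closed in $\C(X)$, the general fibre $F_y$
of the graph is irreducible. All fibres are connected by Stein factorization.
Shrink $U$, and $Z_0$ accordingly, so that $f$ is a submersion on $U$. Then
$\ker df=\D$ on $U$.

\subsection{Proof of (i)}\label{fibres}

Cover $f(U)$ by the domains of countably many local holomorphic sections $s$ of
$f|_U$ with $\phi\circ s\not\equiv-\infty$. If $F_y\subset P$, then
$\phi(s(y))=-\infty$. Hence for $y$ outside a pluripolar set, $F_y$ is
irreducible, meets $U$ and is not contained in $P$. Fix such a $y$ and a
desingularization $g:M\to F_y$.

Locally, $F_y\cap U$ is the submersive image under $p_0$ of a piece of a fibre
of $q_0$. Since $p_0^*R=q_0^*S_0$, the restriction of $R$ to $F_y\cap U$ is
$0$. By Lemma~\ref{pull}, $g^*T$ is therefore carried by countably many proper
analytic subsets of $M$. So its residual part vanishes.

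Let $C\subset F_y$ be a curve with $C\not\subset P$. Let $\Gamma$ be the
normalization of a curve in $M$ mapping onto $C$. By Lemma~\ref{pull} for
$\Gamma\to M$, the pull-back of $T$ to $\Gamma$ is purely atomic. Its direct
image on $\tilde C$ is a positive multiple of $\pi^*T$. Now Lemma~\ref{mass}
gives $(L,h).C=0$.\qed

\subsection{Proof of (ii$_a$) and of uniqueness}

\begin{lem}\label{positive}
If the general member of a covering family of curves is not contracted by $f$,
then $R_Z.Z_b>0$.
\end{lem}

\begin{proof}
Suppose $R_Z.Z_b=0$. Then $R_Z|_{Z_b}=0$ whenever it is defined. We descend
$R_Z$ as in \cite[Lemma~2.5]{Eck04b}. Take local coordinates $(t,z)$ with
$q(t,z)=t$. The coefficient of $dz\wedge d\bar z$ in $R_Z$ vanishes by Fubini.
By positivity, so does every coefficient involving $dz$ or $d\bar z$. As $R_Z$
is closed, the remaining coefficients do not depend on $z$. The fibres being
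connected, $R_Z=q^*S$ on $Z$ for a closed positive current $S$ on $B$.

Submersions preserve Lelong numbers, so $R_Z=p^*R$ on the dense Zariski open
set where $p$ is smooth. There $(p,q)$ is a null family. By the Key Lemma,
$dp(\ker dq)\subset\ker df$ generically. So $f$ contracts the general member, a
contradiction.
\end{proof}

As in subsection~\ref{fibres}, the parameters $b$ with $C_b\subset P$ form a
pluripolar set. Thus (ii$_a$) follows from Proposition~\ref{slices},
\eqref{noatoms} and Lemma~\ref{positive}.

For uniqueness, let $f_1$ satisfy (i), and let $f_2$ satisfy (ii$_a$) or
(ii$_b$). The latter is implied by (ii). Suppose that at a general point $x$
there is a vector $\xi\in\ker df_1\setminus\ker df_2$. Adjoin rational
functions to $f_1$ to get a dominant map of relative dimension one whose
differential at $x$ has kernel $\C\xi$. The components of its general fibres
form a covering family of curves with $p$ birational. Almost all members are
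numerically trivial by (i), and are not contracted by $f_2$. This contradicts
both (ii$_a$) and (ii$_b$).

So if both maps have both properties, then $\ker df_1=\ker df_2$ generically.
The function fields of their bases are then algebraic over each other. They are
algebraically closed in $\C(X)$ because the general fibres are irreducible.
Hence they coincide.\qed

\section{Curves through a general point}

\subsection{Reduction to Lelong numbers}

Write $T=\alpha+dd^cu$ with $\alpha$ smooth. Choose a projective embedding of
$X$ whose Fubini--Study form satisfies $\omega\ge\alpha$, and measure volumes
with $\omega^n$. Fix a large integer $e$. For a homogeneous polynomial $Q$ of
degree $k+e$, put $\|Q\|=|Q(z)|/|z|^{k+e}$. Let $\mathcal H_k$ be the Hilbert
space of the restrictions of such $Q$ to $X$ with
$\int_X\|Q\|^2e^{-2ku}\omega^n<\infty$. With an orthonormal basis $(Q_j)$, set
\[ \beta_k=\sum_j\|Q_j\|^2,\qquad u_k=\frac1{2k}\log\beta_k . \]
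Demailly's estimates \cite[\S13.C]{Dem12} provide a constant $c_0$ such that
\begin{equation}\label{bergman}
u(x)-\frac{c_0}k\ \le\ u_k(x)\ \le\
\sup_{B(x,r)}u+c_0r+\frac{c_0+n\log(1/r)}k
\end{equation}
for all $x\in X$, $k\ge1$ and $0<r\le1$. The first inequality is
Ohsawa--Takegoshi extension from a point, and the second is the mean value
inequality. In particular $u_k\to u$ pointwise. Note also that
\begin{equation}\label{dimension}
\int_X\beta_k\,e^{-2ku}\omega^n=\dim\mathcal H_k=O(k^n).
\end{equation}

Call a curve $C\not\subset P$ \emph{good} if
\[ \nu(u\circ\pi,a)=\sup_k\nu(u_k\circ\pi,a)\qquad\text{for all }a\in\tilde C. \]
The inequality $\ge$ always holds, by \eqref{bergman}.

\begin{lem}\label{good}
There is a pluripolar set $N_0\supset P$ such that $(L,h).C>0$ for every good
curve $C\not\subset N_0$ with $\dim f(C)>0$.
\end{lem}

\begin{proof}
Let $\mathfrak a_k$ be the base ideal of $\mathcal H_k$. The Hilbert scheme has
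countably many components. By Noetherian induction, every curve in $X$ is thus
a member of one of countably many families of curves. Discard those with
$p(Z)\subset P$. In the others, $\mathfrak a_k\mathcal O_Z\ne0$ by
\eqref{bergman}. This ideal is invertible outside a set of codimension $\ge2$,
whose image in $B$ is a proper closed subset. Stratify these subsets, for all
$k$, by smooth varieties. Add the restricted families to the list, and repeat.

The dimension of the base drops each time. So we obtain a countable list in
which every curve $C\not\subset P$ occurs as a member $C_b$ with each
$\mathfrak a_k\mathcal O_Z$ invertible near $Z_b$. Let $N_0$ be the union of
$P$, of $X\setminus U$, and of the sets $p(Z)$ for the non-covering families in
the list.

Let $C=C_b$ be as in the statement. Its family is covering and the general
member is not contracted, so $R_Z.Z_b>0$ by Lemma~\ref{positive}. Let $g_k$
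generate $\mathfrak a_k\mathcal O_Z$ near a point $a\in Z_b$. Then
\[ u\circ p\le u_k\circ p+O(1)=\tfrac1k\log|g_k|+O(1). \]
Hence the divisorial part $p^*T-R_Z$ dominates
$\frac1k[\operatorname{div}g_k]$ near $a$. Restriction to $Z_b$ gives
\[ \nu(u\circ\pi,a)\ \ge\ \nu(u_k\circ\pi,a)+R_Z|_{Z_b}(\{a\})
   \qquad\text{for all }k. \]
Since $C$ is good, $R_Z|_{Z_b}$ has no atoms, and \eqref{noatoms} applies.
\end{proof}

The functions $u$ and $u_k$ are $\theta$-psh for $\theta=(1+e)\omega$. Let
$V(v)$ denote the total non-pluripolar Monge--Amp\`ere mass of
$\theta+dd^cv$.

\begin{prop}\label{cases}
Property {\rm(ii)} holds in each of the following cases.
\begin{itemize}
\item[(1)] Locally $\phi=\psi+O(1)$ with $e^\psi$ H\"older continuous. This
includes analytic singularities.
\item[(2)] $V(u_k)\to V(u)$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{good}, it suffices to find a pluripolar set containing all curves
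that are not good.

(1) Let $\kappa$ be the H\"older exponent. In \eqref{bergman}, take for $r$ a
small constant multiple of $e^{\psi(x)/\kappa}$. This gives
$u_k\le(1-\frac n{k\kappa})u+O(1)$ outside $P$. So every curve
$C\not\subset P$ is good.

(2) We use \cite[Lemma~4.3]{DDL21}: if $u\le v$ are $\theta$-psh, $j>1$ and
$j^nV(u)>(j^n-1)V(v)$, then $G+(j-1)v\le ju$ for some $\theta$-psh function
$G$. Here $V(u)>0$, since $\theta+dd^cu\ge e\omega$. Taking $v=u_k+c_0$, we get
for each integer $j\ge2$ an index $k$ and a $\theta$-psh function $G_j$ with
$G_j+(j-1)u_k\le ju$. If $C$ is not contained in
$P\cup\bigcup_j\{G_j=-\infty\}$, then
\[ j\,\nu(u\circ\pi,a)\le(j-1)\,\nu(u_k\circ\pi,a)+\theta.C . \]
Dividing by $j$ and letting $j\to\infty$ shows that $C$ is good.
\end{proof}

\subsection{A volume estimate}

Two facts from real algebraic geometry are needed.
\begin{itemize}
\item[(S1)] \cite[Ch.~11 and 14]{BPR06} Fix a first-order formula over
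$\mathbb R$ involving given semialgebraic sets, real parameters, and one
unspecified polynomial in a fixed number of variables. If the polynomial has
degree $\le D$, with $D\ge2$, the set defined by the formula has at most
$D^{A_1}$ connected components. The constant $A_1$ depends only on the formula.
\item[(S2)] \cite[Ch.~6 and 7]{vdD98} A semialgebraic map has a semialgebraic
section over its image, defined by a formula which depends only on the formula
for the map. The section is $C^1$ outside a closed semialgebraic subset of
smaller dimension.
\end{itemize}

A \emph{family of arcs} is a real analytic semialgebraic map
$\gamma:\Omega\times[0,1]\to X$, where $\Omega$ is an open semialgebraic subset
of a smooth variety. Length in $[0,1]$ is denoted by $|\cdot|$.

\begin{lem}\label{volume}
For a family of arcs, $\Omega$ is a countable union of sets $\Omega_j$, each
with a constant $A\geq1$ such that the following holds. Let $S\subset X$ be
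given by one real polynomial inequality of degree $\le D$, with $D\ge2$, in the
functions $z_i\bar z_l/|z|^2$. Then for $0<\lambda\le1$ the set
\[ \bigl\{\gamma(\sigma,0)\ :\ \sigma\in\Omega_j,\
   |\{t:\gamma(\sigma,t)\in S\}|\ge\lambda\bigr\} \]
has outer measure at most $(D/\lambda)^A\vol S$.
\end{lem}

\begin{proof}
\textbf{Step 1.} For $\sigma\in\Omega$, the functions
\[ J(t)=\bigl(\gamma(\cdot,t)^*\omega^n\bigr)(\xi),\qquad
   \xi\in\Lambda^{2n}_{\mathbb R}T_\sigma\Omega, \]
form a finite-dimensional space $E_\sigma$ of analytic functions on $[0,1]$.
Let $\Omega_j$ be the semialgebraic set of those $\sigma$ with the following
property: for all $J\in E_\sigma$, every interval $I$ of length
$\varepsilon\le\frac12$ has a subinterval of length $\varepsilon^j$ on which
$|J|\ge\varepsilon^j|J(0)|$.

These sets cover $\Omega$. Indeed, fix $\sigma$ and normalize $J$ by
$\max(\|J\|_\infty,\|J'\|_\infty)=1$. The minimum of $\max_I|J|$ over all such
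$J$ and all $I$ of length $\varepsilon$ is positive, by analyticity and
compactness. It is non-decreasing and semialgebraic in $\varepsilon$. So for
some $j$ it is at least $2\varepsilon^j$ on $(0,\frac12]$. The bounds
$|J'|\le1$ and $|J(0)|\le1$ then give the required subinterval.

\textbf{Step 2.} Fix $j$ and an interval $I$ of length $\varepsilon\le\frac12$.
Put
\[ G_I=\{\gamma(\sigma,0):\sigma\in\Omega_j,\ \gamma(\sigma,I)\subset S\}. \]
By (S2), select such a $\sigma=\sigma(x)$ for each $x\in G_I$. The selection is
$C^1$ on an open subset $G'$ of $X$ with $G'\subset G_I$ and
$\vol G'=\vol G_I$. Let $J_x(t)$ be the Jacobian at $x\in G'$ of
$\Phi_t(x)=\gamma(\sigma(x),t)$. Then $J_x\in E_{\sigma(x)}$, and $J_x(0)=1$
because $\Phi_0=\mathrm{id}$. Hence $\int_I|J_x(t)|\,dt\ge\varepsilon^{2j}$.

For $t\in I$, the map $\Phi_t$ takes values in $S$. Points of $G'$ with
non-zero Jacobian are isolated in their fibre, so by (S1) each fibre contains
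at most $D^{A_1}$ of them. The area formula gives
$\int_{G'}|J_x(t)|\,\omega^n\le D^{A_1}\vol S$. Integrating over $I$, we get
\[ \vol G_I\le\varepsilon^{-2j}D^{A_1}\vol S . \]

\textbf{Step 3.} Enlarging $A_1$, the set $\{t:\gamma(\sigma,t)\in S\}$ has at
most $D^{A_1}$ components. Put $M=\lceil3D^{A_1}/\lambda\rceil$. If this set
has length $\ge\lambda$, it contains one of the $M$ intervals
$[\frac{i-1}M,\frac iM]$. By Step 2, the measure to be estimated is at most
$M^{2j+1}D^{A_1}\vol S$. This is at most $(D/\lambda)^A\vol S$ for suitable
$A$.
\end{proof}

\subsection{Proof of (ii$_b$)}

In view of Lemma~\ref{good}, the next statement completes the proof of
Theorem~\ref{main}.

\begin{prop}
For almost every $x\in X$, all curves through $x$ are good.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{There are countably many families of arcs such that, for
every curve $C$, any two points of $\tilde C$ are joined by an analytic lift of
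one of the arcs.}

It is enough to treat one family of curves. Let $z_0,z_1\in Z_b$. Choose a
rational function $\zeta$ on $Z$ such that $(q,\zeta)$ is regular and \'etale
at $z_0$ and $z_1$. The same then holds at all but finitely many points of
$Z_b$. Join $z_0$ to $z_1$ by a path in $Z_b$ avoiding these points. By uniform
approximation with fixed end points, we may assume that its image under $\zeta$
is a polynomial path $\Pi(t)$.

Let $(z_0',z_1')$ vary in a small semialgebraic neighbourhood $\Omega$ of
$(z_0,z_1)$ in $Z\times_BZ$. The path
\[ \Pi(t)+(1-t)\bigl(\zeta(z_0')-\zeta(z_0)\bigr)
   +t\bigl(\zeta(z_1')-\zeta(z_1)\bigr) \]
lifts to a path from $z_0'$ to $z_1'$ in their common fibre. Composing the
lifts with $p$ gives a family of arcs. Countably many such sets $\Omega$ cover
$Z\times_BZ$.

\textbf{Step 2.} \emph{The exceptional set.}
From now on $k$ and $m$ are powers of $2$. For integers $s\ge\sqrt k$ put
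\[ S_{k,s}=\{u_k>u_{2k}+s/k\}=\{\beta_k^2>e^{4s}\beta_{2k}\}. \]
This is a polynomial inequality of degree $O(k)$. On $S_{k,s}$ one has
$\beta_ke^{-2ku}\ge e^{2s-c_0}$ by \eqref{bergman}. So \eqref{dimension} gives
$\vol S_{k,s}=O(k^ne^{-2s})$.

Apply Lemma~\ref{volume} with $\lambda=e^{-s/A}$ to one piece $\Omega_j$ of one
of the families from Step 1. The resulting bounds are $O(k^{n+A}e^{-s})$. They
are summable over all pairs $(k,s)$, because $k\le s^2$. There are countably
many pieces, so the Borel--Cantelli lemma yields a null set $N_1\supset P$ with
the following property. For each of our arcs $\gamma$ with
$\gamma(0)\notin N_1$, there are $A$ and $m_0$ such that
\[ |\{t:\gamma(t)\in S_{k,s}\}|<e^{-s/A}
   \qquad\text{for all }k\ge m_0,\ s\ge\sqrt k. \]

Let $m\ge m_0$ and $\tau\ge1$. Use this bound with
$s=\lceil\tau\sqrt k\,\rceil$ for all $k\ge m$. Outside the corresponding sets,
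$u_k\le u_{2k}+2\tau/\sqrt k$ for all $k\geq m$. Sum these inequalities, using
$u_k\to u$ and $2\sum_{k\ge m}k^{-1/2}<7/\sqrt m$. This gives
\begin{equation}\label{upper}
\bigl|\{t:u_m(\gamma(t))>u(\gamma(t))+7\tau/\sqrt m\}\bigr|
\le\sum_{k\ge m}e^{-\tau\sqrt k/A}\le c_A\,e^{-\tau\sqrt m/A},
\end{equation}
where $c_A$ depends only on $A$.

\textbf{Step 3.} Let $C$ pass through $x\notin N_1$, and suppose that $C$ is
not good. Then there are $a\in\tilde C$ and $c>0$ with
\[ \nu(u\circ\pi,a)\ge\nu(u_m\circ\pi,a)+c\qquad\text{for all }m. \]
Take an arc $\gamma$ from Step 1 whose lift joins a point over $x$ to $a$. It
is not constant, because $\pi(a)\in P$ and $x\notin P$.

In a coordinate $z$ centred at $a$, one has
$u_m\circ\pi=\nu(u_m\circ\pi,a)\log|z|+O(1)$ and
$u\circ\pi\le\nu(u\circ\pi,a)\log|z|+O(1)$. Along the lift,
$0<|z|=O(1-t)$ for $t<1$ close to $1$. Hence for these $t$ and fixed $m$,
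\[ u_m(\gamma(t))-u(\gamma(t))\ge c\log\frac1{1-t}-O(1). \]
So for large $\tau$ the left side of \eqref{upper} is at least
$c_m'\,e^{-7\tau/(c\sqrt m)}$, with $c_m'>0$ independent of $\tau$. Letting
$\tau\to\infty$ gives $m\le7A/c$. This is impossible, since $m\ge m_0$ was an
arbitrary power of $2$.
\end{proof}

\begin{thebibliography}{Eck04b}

\bibitem[BCE+02]{BCE02}
Th.~Bauer, F.~Campana, Th.~Eckl, S.~Kebekus, Th.~Peternell, S.~Rams,
T.~Szemberg, L.~Wotzlaw, \emph{A reduction map for nef line bundles}, in:
Complex Geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem[BK07]{BK07}
Z.~B{\l}ocki, S.~Ko{\l}odziej, \emph{On regularization of plurisubharmonic
functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007), 2089--2093.

\bibitem[BPR06]{BPR06}
S.~Basu, R.~Pollack, M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry},
2nd ed., Springer, 2006.

\bibitem[Cam81]{Cam81}
F.~Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement
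k\"ahl\'erien compact}, Invent. Math. 63 (1981), 187--223.

\bibitem[CP26]{CP26}
J.~Cao, M.~P\u aun, \emph{Jet estimates and canonical non-vanishing -- a
survey}, arXiv:2612.21064.

\bibitem[DDL21]{DDL21}
T.~Darvas, E.~Di~Nezza, C.~H.~Lu, \emph{The metric geometry of singularity
types}, J. reine angew. Math. 771 (2021), 137--170.

\bibitem[Dem00]{Dem00}
J.-P.~Demailly, \emph{Multiplier ideal sheaves and analytic methods in
algebraic geometry}, lecture notes, ICTP, Trieste, 2000.

\bibitem[Dem12]{Dem12}
J.-P.~Demailly, \emph{Analytic Methods in Algebraic Geometry}, International
Press, 2012.

\bibitem[Eck04a]{Eck04a}
Th.~Eckl, \emph{Tsuji's numerical trivial fibrations}, J. Algebraic Geom. 13
(2004), 617--639. Numbering and comments here refer to arXiv:math/0202279.

\bibitem[Eck04b]{Eck04b}
Th.~Eckl, \emph{Numerically trivial foliations}, Ann. Inst. Fourier 54 (2004);
arXiv:math/0304312.

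\bibitem[KR18]{KR18}
N.~H.~Katz, K.~M.~Rogers, \emph{On the polynomial Wolff axioms}, Geom. Funct.
Anal. 28 (2018), 1706--1716.

\bibitem[Tsu00]{Tsu00}
H.~Tsuji, \emph{Numerically trivial fibrations}, arXiv:math/0001023.

\bibitem[vdD98]{vdD98}
L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge
University Press, 1998.

\bibitem[Xia22]{Xia22}
M.~Xia, \emph{Analytic Bertini theorem}, Math. Z. 302 (2022);
arXiv:2110.14971.

\bibitem[Xia26]{Xia26}
M.~Xia, \emph{Analytic Bertini theorem II -- the local case},
arXiv:2607.25230.

\bibitem[Yam73]{Yam73}
H.~Yamaguchi, \emph{Sur une uniformit\'e des surfaces constantes d'une fonction
enti\`ere de deux variables complexes}, J. Math. Kyoto Univ. 13 (1973),
417--433.

\end{thebibliography}

\end{document}
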